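\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Ih's Conjecture for Wildly Ramified Polynomials]{Ih's Conjecture for a Family of Wildly Ramified Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and $S$ a finite set of places. Ih conjectured that a rational map over $K$ has only finitely many preperiodic points that are $S$-integral relative to a non-preperiodic point $\beta$. For each degree $d=3\cdot 2^s\geq\max(48,4[K:\bb{Q}])$, we prove this conjecture, for all $S$ and all $\beta\in\bb{P}^1(K)$, for an explicit Zariski dense family of polynomials of degree $d$. None of these polynomials comes from an algebraic group, and no assumption is made on the position of $\beta$ relative to the Julia set.
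\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statements and Results}
Let $K$ be a number field and $S$ a finite set of its places containing the archimedean ones. A point $x\in\bb{P}^1(\ovl K)$ is $S$-integral relative to $\beta\in\bb{P}^1(K)$ if no conjugate of $x$ over $K$ has the same reduction as $\beta$ at a place outside $S$. The following conjecture appears in \cite{BIR08}.

\begin{conjecture}[Ih]\label{Ih}
Let $f:\bb{P}^1\to\bb{P}^1$ be a rational map of degree $d\geq 2$ over $K$. If $\beta\in\bb{P}^1(K)$ is not preperiodic, then only finitely many preperiodic points in $\bb{P}^1(\ovl K)$ are $S$-integral relative to $\beta$.
\end{conjecture}

Baker, Ih and Rumely \cite{BIR08} proved this for power maps and Latt\`es maps, and Ih and Tucker \cite{IT10} for Chebyshev maps. Yap \cite{Yap23} obtained versions for $\bb{G}_m$ and elliptic curves that are uniform in $\beta$, and Padhy and Rout \cite{PR24} did so for Chebyshev maps. These proofs use linear forms in logarithms on an algebraic group lying above the dynamical system. For integral torsion points in higher dimension, see \cite{DH24} and \cite{JLS26}.

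Less is known when there is no group. Petsche \cite{Pet08} proved the conjecture when $\beta$ lies in the Fatou set at every place, and Young \cite{You22} gave effective bounds in that setting. For arbitrary $\beta$, Szpiro and Tucker \cite{ST12} showed that there are only finitely many $n$ for which \emph{all} points of period $n$ are integral relative to $\beta$.

We prove Conjecture \ref{Ih} for the following maps. Let $s\geq 4$, $q=2^s$ and $d=3q$. Call $f$ \emph{admissible} if $f=g/30$, where $g\in\bb{Z}[z]$ is monic of degree $d$ and
\begin{equation}\label{eq:cong}
\begin{aligned}
g&\equiv z^q(z-1)^{2q}+4z^2+8qz &&\pmod{16q},\\
g&\equiv z^{d-1}(z-1) &&\pmod{9},\\
g&\equiv z^{d/2}(z-1)^{d/2} &&\pmod{25}.
\end{aligned}
\end{equation}
The polynomials $g$ fill a residue class modulo $1200d$, so admissible polynomials are Zariski dense in the moduli space of polynomials of degree $d$. None is conjugate to a power map or to plus or minus a Chebyshev polynomial, because its $2$-adic filled Julia set is not a disc.

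\begin{theorem}\label{Main}
Let $f$ be admissible of degree $d$ and let $K$ be a number field with $[K:\bb{Q}]\leq d/4$. For every finite set $S$ of places of $K$ containing the archimedean ones and every non-preperiodic $\beta\in\bb{P}^1(K)$, only finitely many preperiodic points of $f$ in $\bb{P}^1(\ovl K)$ are $S$-integral relative to $\beta$.
\end{theorem}

Thus over any given number field, Ih's conjecture holds for a Zariski dense set of polynomials in each of infinitely many degrees. We do not prove the conjecture for general maps, and our proof is not effective.

Without the bound on $[K:\bb{Q}]$ we obtain a partial result. Let $T_{m,n}$ be the set of $x\in\ovl{\bb{Q}}$ whose orbit enters a cycle of exact period $n$ after exactly $m$ steps.

\begin{theorem}\label{AllFields}
Let $f$ be admissible, $K$ any number field, $S$ as above, and $\beta\in K$ not preperiodic. For each $M$, only finitely many points of $\bigcup_{\min(m,n)\leq M}T_{m,n}$ are $S$-integral relative to $\beta$. In particular, only finitely many periodic points are.
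\end{theorem}

Both theorems rest on a description of the Galois orbits of preperiodic points.

\begin{theorem}\label{Galois}
Let $f$ be admissible and $K$ any number field. There is an $n_0$ such that $T_{m,n}$ is a single $\Gal(\ovl K/K)$-orbit for all $n\geq n_0$ and all $m\geq 0$. Moreover, there is a $c>0$ such that $[K(x):K]\geq c\,d^{m+n}$ for all $m,n$ and all $x\in T_{m,n}$.
\end{theorem}

\subsection{Overview of Proofs}
The difficulty in Conjecture \ref{Ih} is that one conjugate of a preperiodic point may be extremely close to $\beta$. Rather than bounding this distance, we determine the minimal polynomial of the preperiodic point and show that its value at $\beta$ is not an $S$-unit.

At each of the primes $2,3,5$, a bounded orbit has an itinerary in the symbols $0$ and $1$. At $2$, the periodic points with a given primitive itinerary form one wildly ramified local Galois orbit. We prove this by passing to a close local field of characteristic $2$, an idea going back to Krasner and Deligne \cite{Del84}, where the question becomes one of Artin--Schreier theory. A global Galois orbit is essentially a union of these large blocks. It also equidistributes with a square root error, as in Favre--Rivera-Letelier \cite{FRL06}. The blocks are so large that equidistribution has to be exact at a suitable scale, and a parity argument then shows that the orbit contains almost every block. The primes $3$ and $5$ carry irreducibility from periodic points to their preimages. For each small period they give a form of eventual stability in the sense of Jones--Levy \cite{JL17}.

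Theorem \ref{AllFields} then follows from Roth's theorem, used as in Silverman \cite{Sil93} and Szpiro--Tucker \cite{ST12}. This fails when $m$ and $n$ both grow, since the targets in Roth's theorem then lie in varying number fields. In that range we use a $2$-adic argument in the style of Skolem. We determine the norm of the hypothetical $S$-unit exactly, expand its logarithm in Koenigs and B\"ottcher coordinates, and show that the leading terms cannot cancel. The last step uses Mahler's method together with the theorem of Medvedev--Scanlon \cite{MS14} on invariant curves. Mahler's method was applied to B\"ottcher coordinates by Becker--Bergweiler \cite{BB93}, and combined with \cite{MS14} by Nguyen \cite{Ngu23}.

\section{Quantitative Equidistribution at the Bad Places}

\subsection{Itineraries}
Fix an admissible $f$ and a number field $K$. For $p\in\{2,3,5\}$, fix an embedding $\ovl{\bb{Q}}\subset\bb{C}_p$, let $K_p$ be the closure of $K$, and let $v$ be the valuation with $v(p)=1$. We call $r$ the \emph{depth} of the disc $\{v(z-x)\geq r\}$. Put $\pi=30$ and
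$$(q_0,q_1)=(q,2q),\quad (d-1,1),\quad (d/2,d/2)\qquad\text{for }p=2,\ 3,\ 5.$$
By \eqref{eq:cong},
\begin{equation}\label{eq:shape}
f(z)=\pi^{-1}z^{q_0}(z-1)^{q_1}+pR(z),\qquad R\in\bb{Z}_p[z],\ \deg R<d.
\end{equation}
Points outside $\bb{D}=\{v(z)\geq 0\}$ escape to infinity. The set $f^{-1}(\bb{D})$ is the union of the discs $\bb{D}_\eps=\{v(z-\eps)\geq 1/q_\eps\}$ for $\eps=0,1$. The map $f:\bb{D}_\eps\to\bb{D}$ has degree $q_\eps$, and on $\bb{D}_\eps$ we have
\begin{equation}\label{eq:val}
\min(v(f(z)),1)=\min(q_\eps v(z-\eps)-1,1).
\end{equation}
A point $z$ of the filled Julia set $\cK=\bigcap_j f^{-j}(\bb{D})$ has an \emph{itinerary} $\eps_0\eps_1\cdots$ defined by $f^j(z)\in\bb{D}_{\eps_j}$. The local Galois group preserves itineraries. For a word $w=\eps_0\cdots\eps_{j-1}$, put $|w|=j$ and $W(w)=\prod_i q_{\eps_i}$, and let $\bb{D}_w$ be the set of $z$ with $f^i(z)\in\bb{D}_{\eps_i}$ for $i<j$. Then $f^j:\bb{D}_w\to\bb{D}$ has degree $W(w)$. If $j\geq1$ and $\bb{D}_w$ is a disc, it contains $W(w)$ fixed points of $f^j$, counted with multiplicity, by Weierstrass preparation.

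Let $r_j=q_0^{-1}+\cdots+q_0^{-j}$, with $r_0=0$ and $r_\infty=1/(q_0-1)$. By \eqref{eq:val}, $\bb{D}_{0^j}=\{v(z)\geq r_j\}$, and a point of $\cK$ has itinerary beginning with $0^j1$ exactly when its valuation is $r_j$. The disc $\{v(z)\geq1\}$ is mapped into itself, with distances contracted by a factor of at least $p$. The open disc $\{v(z)>r_\infty\}$ is forward invariant and each orbit in it enters $\{v(z)\geq1\}$. Hence all these orbits converge to one fixed point, which we call $z_*$.

For $p=2$ we need more. Here $f'\in2\bb{Z}_2[z]$, so no cycle has multiplier $1$, and $f^n(z)-z$ has simple roots for every $n$.

\begin{proposition}\label{Wild}
Let $p=2$ and $z,z'\in\bb{D}_\eps$. Then
\begin{enumerate}
\item $v\bigl(f(z)-\pi^{-1}(z-\eps)^{q_\eps}\bigr)\geq\frac12$;
\item $\min\bigl(v(f(z)-f(z')),\frac12\bigr)=\min\bigl(q_\eps v(z-z')-1,\frac12\bigr)$;
\item if $\frac12\leq v(z-z')<\infty$, then $v(f(z)-f(z'))>v(z-z')$.
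\end{enumerate}
\end{proposition}

\begin{proof}
We have $v((z-1)^{2q}-1)\geq1$ on $\bb{D}_0$ and $v(z^q-1)\geq\frac12$ on $\bb{D}_1$, which gives (1). Part (2) follows because raising to the power $q_\eps$ is additive modulo $2$ on $\bb{D}$. For (3), write $f=\pi^{-1}P^q+2R$ with $P=z(z-1)^2$, and note that $v(P)\geq1/q$ on $\bb{D}_\eps$. If $t=v(z-z')$, the binomial theorem gives $v(f(z)-f(z'))\geq\min(qt-1,t+1/q)>t$.
\end{proof}

By (2) and induction, when $p=2$ every $\bb{D}_w$ is a disc. Its depth is $r(w)=\sum_{w'}1/W(w')\leq1/(q-1)$, where $w'$ runs over the nonempty prefixes of $w$. Also $v(z-z')=r(w)$ for $z\in\bb{D}_{w0}$ and $z'\in\bb{D}_{w1}$.

\subsection{An energy bound}
Let $F\subset\ovl{\bb{Q}}$ be a $\Gal(\ovl K/K)$-orbit of preperiodic points, with $|F|=D$. Put
$$N_w=|F\cap\bb{D}_w|,\qquad \mathcal{E}_w=\frac{\bigl(N_w-DW(w)d^{-|w|}\bigr)^2}{W(w)}.$$
The next proposition is an explicit form of the energy estimate behind \cite{FRL06}. Its first step is the Vandermonde bound of Baker \cite{Bak06} and Benedetto \cite{Ben07}.

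\begin{proposition}\label{Energy}
There is a constant $C=C(f,K)$ such that $\sum_{|w|\geq1}\mathcal{E}_w\leq CD\log2D$ if $p=2$, and $\mathcal{E}_{0^j}\leq CD(j+\log2D)$ for all $j\geq1$ if $p=3,5$.
\end{proposition}

\begin{proof}
Let $t_i=(d^i-1)/(d-1)$, so that $\pi^{t_i}f^i$ is monic. If $j=\sum j_id^i$ in base $d$, then $b_j=\prod_i(\pi^{t_i}f^i)^{j_i}$ is monic of degree $j$. So the Vandermonde determinant of $F$ is $V=\det(b_j(x))_{0\leq j<D,\,x\in F}$. At each place $\mathfrak p$ of $K$, the numbers $|f^i(x)|_{\mathfrak p}$ are bounded independently of $i$ and $x$, and they are at most $1$ if $\mathfrak p\nmid30\infty$. Since $\sum j_i=O(\log2D)$, Hadamard's inequality gives
$$\log|V|_{\mathfrak p}\leq\binom D2\frac{\log|\pi|_{\mathfrak p}}{d-1}+C_{\mathfrak p}D\log2D,$$
with $C_{\mathfrak p}=0$ for $\mathfrak p\nmid30\infty$. The product formula for $V^2\in K^\times$ and for $\pi$ now gives, at our chosen place,
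\begin{equation}\label{eq:disc}
\sum_{x\neq y\in F}v(x-y)\leq\frac{D^2}{d-1}+O(D\log2D).
\end{equation}

Take $k\geq1$ with $d^k\geq D$. For $0\leq t\leq t_k$, the set $X_t=\{v(f^k(z))\geq-t\}$ contains $F$ and is a finite union of maximal discs $B$. We have $X_{t_k}=\bb{D}$. Let $Z(B)\geq1$ be the number of zeros of $f^k$ in $B$, with multiplicity, and let $N_B=|F\cap B|$. By the theory of Newton polygons, the depth of the disc of $X_t$ containing a given $x\in F$ is continuous in $t$ and has derivative $-1/Z(B)$. At $t=0$ this depth is at most $k$, because $f$ expands distances on $\bb{D}$ by at most $p$. When $p=2$ it is at most $1$. Write $k'$ for the applicable bound. Summing over pairs of points of $F$ gives
$$\int_0^{t_k}\sum_B\frac{N_B^2}{Z(B)}\,dt\leq\sum_{x\neq y}v(x-y)+k'D.$$
Now $\sum_BN_B=D$, $\sum_BZ(B)=d^k$ and $D^2t_kd^{-k}\geq D^2/(d-1)-D$. Together with \eqref{eq:disc}, this yields
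\begin{equation}\label{eq:integral}
\int_0^{t_k}\sum_B\frac{\bigl(N_B-DZ(B)d^{-k}\bigr)^2}{Z(B)}\,dt\leq k'D+O(D\log2D).
\end{equation}

Let $w$ have length $j$ with $1\leq j\leq k$, and assume $w=0^j$ if $p\neq2$. Consider the discs $B\supset\bb{D}_w$ whose depth differs from that of $\bb{D}_w$ by less than $1/W(w)$. Each is a disc of some $X_t$ and meets $f^{-j}(\bb{D})$ only in $\bb{D}_w$. Thus $N_B=N_w$ and $Z(B)=W(w)d^{k-j}$, and these discs contribute exactly $\mathcal{E}_w$ to \eqref{eq:integral}. Different words give different discs. For $p=2$ we let $k\to\infty$. For $p=3,5$ we take $k=j+\lceil\log_dD\rceil$.
\end{proof}

\section{Galois Orbits of Periodic Points}

In this section $p=2$. A word is \emph{primitive} if it is not a power of a shorter word.

\subsection{Local orbits}
Let $w$ be primitive of length $n$. Write $w^\infty=\eps_0\eps_1\cdots$, $Q_j=q_{\eps_j}$ and $W=W(w)$. The recursion $\rho_{j+1}=Q_j\rho_j-1$ has a unique bounded solution,
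$$\rho_j=\sum_{i\geq0}(Q_j\cdots Q_{j+i})^{-1}\in\bigl(0,\tfrac1{q-1}\bigr].$$
This solution has period $n$, so $a_j=(W-1)\rho_j$ is an integer. The recursion shows that $a_j$ is odd. Since $1<Q_j\rho_j<2$, the number $\rho_j$ determines $Q_j$, hence $\rho_{j+1}$, and hence all later symbols. As $w$ is primitive, $a_0,\ldots,a_{n-1}$ are \emph{distinct odd positive integers}. The $\rho_j$ all have the same denominator, which we denote by $\den(w)$. It is odd and greater than $n$.

Two points with itinerary $w^\infty$ satisfy $v(x-x')\geq\rho_0$. If they are distinct and periodic, then
\begin{equation}\label{eq:rho}
v(x-x')=\rho_0.
\end{equation}
Indeed, the sequence $v(f^j(x)-f^j(x'))$ is periodic. By Proposition \ref{Wild}(3) it stays below $\frac12$, so by part (2) it satisfies the recursion.

\begin{proposition}\label{Ramified}
Suppose $n\geq2$, and let $x\in\ovl{\bb{Q}}_2$ have itinerary $w^\infty$. Then $W$ divides the ramification index $e$ of $L=\bb{Q}_2(x)$.
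\end{proposition}

\begin{proof}
Put $x_j=f^j(x)$. Some $x_j$ has itinerary beginning with $10^i1$. Then $v(x_j-1)=(1+r_i)/2q$, so $2q\mid e$. Let $t$ be a uniformizer of $L$ and $\bb{F}$ its residue field. Write $\pi=Ut^e$ and $x_j=\eps_j+t^{e/Q_j}c_j$, where $U\in O_L^\times$ and $c_j\in O_L$.

There is a ring isomorphism $O_L/2\simeq\bb{F}[[T]]/T^e$ taking $t$ to $T$. Lift the images of $U$ and $c_j$ to $\tilde U,\tilde c_j\in\bb{F}[[T]]$, and put $\tilde\pi=\tilde UT^e$ and $\tilde x_j=\eps_j+T^{e/Q_j}\tilde c_j$. Normalize $v(T)=1/e$. Proposition \ref{Wild}(1) says that $v(x_{j+1}-U^{-1}c_j^{Q_j})\geq\frac12$. This inequality and $v(x_n-x_0)\geq\rho_0$ depend only on classes modulo $2$, so
$$v\bigl(\tilde x_{j+1}-\tilde\pi^{-1}(\tilde x_j+\eps_j)^{Q_j}\bigr)\geq\tfrac12,\qquad v(\tilde x_n-\tilde x_0)\geq\rho_0.$$

Choose $\varpi$ with $\varpi^{W-1}=\tilde\pi$, and let $E=\ovl{\bb{F}}((\varpi))$ and $\tilde L=\ovl{\bb{F}}((T))(\varpi)$. Since $\rho_j<\frac12$, the elements $Z_j=\varpi^{-a_j}\tilde x_j$ satisfy
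$$v\bigl(Z_{j+1}-(Z_j+\eps_j\varpi^{-a_j})^{Q_j}\bigr)>0,\qquad v(Z_n-Z_0)\geq0.$$
We are in characteristic $2$, so composing these relations shows that $Z_0^W+Z_0+A$ is integral, where
$$A=\sum_{j=0}^{n-1}\eps_j\varpi^{-a_jQ_j\cdots Q_{n-1}}\in E.$$
By Hensel's lemma, $X\mapsto X^W+X$ is surjective on the integers of $\tilde L$. Hence $X^W+X=A$ has a solution $X\in\tilde L$.

The Galois group of $E(X)/E$ is an additive subgroup of $\bb{F}_W$. If it were proper, it would be annihilated by $y\mapsto\operatorname{Tr}_{\bb{F}_W/\bb{F}_2}(\eta y)$ for some $\eta\in\bb{F}_W^\times$. Then $Y=\sum_{2^i<W}(\eta X)^{2^i}$ would lie in $E$ and satisfy $Y^2+Y=\eta A$. Modulo elements $y^2+y$ with $y\in E$, however, $\eta A$ is congruent to $\sum_j\eps_j\eta_j\varpi^{-a_j}$ with $\eta_j\in\bb{F}_W^\times$. The $a_j$ are distinct and odd, and some $\eps_j$ is $1$. So this sum has a pole of odd order and is not of the form $y^2+y$.

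Thus $[E(X):E]=W$. It follows that $W$ divides $[\tilde L:\ovl{\bb{F}}((\tilde\pi))]$, which is $e$ times a divisor of $W-1$.
\end{proof}

Let $C_w$ be the set of fixed points of $f^n$ in $\bb{D}_w$. It has $W$ elements, all of exact period $n$.

\begin{corollary}\label{Block}
If $K/\bb{Q}$ is Galois and $n>[K:\bb{Q}]^2$, then $C_w$ is a single Galois orbit over $K_2$.
\end{corollary}

\begin{proof}
By Proposition \ref{Ramified}, $C_w$ is a single orbit over $\bb{Q}_2$. Over $K_2$ it splits into $r\leq[K:\bb{Q}]$ orbits of size $W/r$, a power of $2$. If $H$ is one of them, then $\prod_{x\in H,\,x'\in C_w\setminus H}(x-x')$ lies in $K_2$. By \eqref{eq:rho}, its valuation is $(W/r)^2(r-1)\rho_0$. If $r>1$, this forces $n<\den(w)\leq[K:\bb{Q}]^2$.
\end{proof}

\subsection{Global orbits}

\begin{proposition}\label{Periodic}
For all sufficiently large $n$, the set $T_{0,n}$ is a single $\Gal(\ovl K/K)$-orbit.
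\end{proposition}

\begin{proof}
We may assume $K/\bb{Q}$ is Galois. Let $F\subset T_{0,n}$ be an orbit of size $D$, and put $\delta=D/d^n$. It suffices to show that $\delta>\frac12$. All estimates below are uniform in $F$ as $n\to\infty$, and $D\to\infty$ by Northcott's theorem. We give a word $w$ the probability $\Pr(w)=W(w)/d^{|w|}$. The letters are then independent, and $0$ has probability $\frac13$.

\emph{Step 1: at least half of $F$ lies in sets $C_w$ with $w$ primitive of length $n$.}
Let $j=\lfloor\log_dD\rfloor$. We have $\sum_{|w|=i}\mathcal{E}_w=\sum_{|w|=i}N_w^2/W(w)-D^2/d^i$, so Proposition \ref{Energy} gives
\begin{equation}\label{eq:deep}
\sum_{|w|\geq j}N_w^2/W(w)\ll D\log D.
\end{equation}
Let $\Omega$ be the set of prefixes of length $j$ of sequences $u^\infty$, where $u$ is primitive and either $|u|\leq j-\sqrt j$ or $\den(u)\leq d^{2\sqrt j}$. Since the rational number $\rho_0\in(0,1)$ determines $u$,
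$$\Pr(\Omega)\leq j(2/3)^{\sqrt j}+d^{4\sqrt j}(2/3)^j=o(1/\log D).$$
By Cauchy--Schwarz and \eqref{eq:deep}, $(\sum_{w\in\Omega}N_w)^2\ll D\log D\cdot d^j\Pr(\Omega)=o(D^2)$.

Now let $x\in F$ have itinerary $u^\infty$, with $u$ primitive and $|u|<n$, and suppose its prefix is not in $\Omega$. Apply \eqref{eq:rho} to $x$ and $f^{|u|}(x)$. Together with Proposition \ref{Ramified}, this shows that $W(u)\den(u)$ divides the ramification index of $\bb{Q}_2(x)$. If $w$ is the prefix of $u^\infty$ of length $\max(j,|u|)$, then
$$N_w\gg W(u)\den(u)\geq W(w)\,d^{\sqrt j}.$$
By \eqref{eq:deep} there are $O(d^{-\sqrt j}D\log D)=o(D)$ such points $x$. This completes Step 1.

For $|w|=n$, put $\chi(w)=1$ if $w$ is primitive and $C_w\subset F$, and $\chi(w)=0$ otherwise. By Step 1 and Corollary \ref{Block},
\begin{equation}\label{eq:chi}
\delta/2\leq\Pr(\chi=1)\leq\delta.
\end{equation}

\emph{Step 2: with $J=\lfloor\log_4n\rfloor$, we have $3^J\delta>\frac12$.}
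For $|u|=n-J$, the main term in $\mathcal{E}_u$ is $DW(u)d^{J-n}=W(u)q^J\cdot3^J\delta$. If $u$ is a prefix of a word with $\chi=1$, then $N_u\geq W(u)q^J$. If $3^J\delta\leq\frac12$, each such $u$ has $\mathcal{E}_u\geq q^JN_u/4$, and so $\sum_u\mathcal{E}_u\geq q^JD/8$. This contradicts Proposition \ref{Energy}, since $q^J\gg n^2$ and $\log D\ll n$.

\emph{Step 3: exact equidistribution.}
Let $M$ be an integer nearest to $3^J\delta$. For $|u|=n-J$, define the integer
$$M_u=\sum_{|u'|=J}\chi(uu')\,W(u')/q^J.$$
If all the words $uu'$ are primitive, then $N_u=W(u)q^JM_u$. If moreover $M_u\neq M$, then $\mathcal{E}_u\geq W(u)q^{2J}/4$. By Proposition \ref{Energy}, such $u$ have total probability
$$\ll\delta n(d/q^2)^J\leq\delta n(3/16)^J=o(\delta).$$
The words $u$ with a non-primitive extension have probability at most $3^Jn(2/3)^{n/2}$, which is $o(\delta)$ by Step 2. Now $W(u')/q^J$ is even unless $u'=0^J$. Let $\chi_0\in\{0,1\}$ be the parity of $M$. We conclude that $\chi(u0^J)=\chi_0$ for all $u$ outside a set of probability $o(\delta)$.

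Each $f^i(F)$ is also a Galois orbit of size $D$. It has the same $M$, and its function $\chi$ is obtained by a cyclic shift. So for every block $I$ of $J$ consecutive positions,
\begin{equation}\label{eq:block}
\Pr\bigl(\chi(w)\neq\chi_0\mid w\text{ is zero on }I\bigr)=o(\delta),
\end{equation}
uniformly in $I$.

\emph{Step 4: conclusion.}
Choose $\lfloor n/J\rfloor$ disjoint blocks, and let $X(w)$ count those on which $w$ is zero. Then $X$ is binomial with mean $\lambda=\lfloor n/J\rfloor3^{-J}\geq n^{1/6}$. By \eqref{eq:block}, the expectation of $X\cdot1_{\chi\neq\chi_0}$ is $o(\delta\lambda)$. Chernoff's inequality and Step 2 give
$$\Pr(\chi\neq\chi_0)\leq\Pr(X\leq\lambda/2)+o(\delta)\leq e^{-\lambda/8}+o(\delta)=o(\delta).$$
By \eqref{eq:chi} we must have $\chi_0=1$, and then $\delta\geq1-o(1)$.
\end{proof}

\section{Galois Orbits of Preperiodic Points}

\subsection{Sharp points}
Let $p=3$ or $5$ and write $(a,b)=(q_0,q_1)$. Then $b\mid a$, $p\nmid a$ and $d^2/a\leq2d$. Let $\Gamma(x)$ be the value group of $K_p(x)$. Call an algebraic $x\in\bb{D}$ \emph{$p$-sharp} if $v(x)<1$ and $1+v(x)\notin\ell\,\Gamma(x)$ for every prime $\ell\mid a$.

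\begin{proposition}\label{Tame}
Let $x\in\bb{D}$ be algebraic with $v(x)<1$, and let $z\in\bb{D}_\eps$ satisfy $f(z)=x$. Then
$$\Gamma(z)=\Gamma(x)+\bb{Z}\cdot(1+v(x))/q_\eps.$$
If $x$ is $p$-sharp, then the irreducible factors of $f(Z)-x$ over $K_p(x)$ have degrees $a$ and $b$, and the roots in $\bb{D}_0$ are $p$-sharp.
\end{proposition}

\begin{proof}
By \eqref{eq:val}, $v(z-\eps)=(1+v(x))/q_\eps$. Choose $c$ with $c^{q_\eps}=\pi x$. The tame Kummer extension $K_p(x,c)$ has value group $\Gamma(x)+\bb{Z}v(c)$. By \eqref{eq:shape}, the polynomial $(f(\eps+cY)-x)/x$ is integral and reduces to the separable polynomial $\pm Y^{q_\eps}-1$. So $z$ lies in an unramified extension of $K_p(x,c)$, which proves the formula.

If $x$ is $p$-sharp, then $[\Gamma(z):\Gamma(x)]=q_\eps$, which is the number of roots in $\bb{D}_\eps$. This gives the factorization. For $\eps=0$ we have $\Gamma(z)=a^{-1}\Gamma(x)$. Hence $1\in\ell\,\Gamma(z)$ and $v(z)\notin\ell\,\Gamma(z)$ for each prime $\ell\mid a$, and $z$ is $p$-sharp.
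\end{proof}

Call a $\Gal(\ovl K/K)$-orbit $F$ \emph{stable} if it contains both a $3$-sharp point and a $5$-sharp point.

\begin{corollary}\label{Stable}
If $F$ is stable, then $f^{-k}(F)$ is a stable orbit of size $d^k|F|$ for every $k\geq0$.
\end{corollary}

\begin{proof}
For $x\in F$, a proper factor of $f(Z)-x$ over $K(x)$ would have degree $1$ or $d-1$ by the prime $3$, and degree $d/2$ by the prime $5$. So $f^{-1}(F)$ is an orbit of size $d|F|$. It is stable by Proposition \ref{Tame}, and we conclude by induction.
\end{proof}

\begin{proposition}\label{LargePeriod}
For large $n$, the set $T_{1,n}$ is a stable orbit of size $(d-1)|T_{0,n}|$.
\end{proposition}

\begin{proof}
For $p=3,5$, the set $\bb{D}_{10^{n-1}}$ is the disc $\{v(z-1)\geq(1+r_{n-1})/b\}$. It contains $a^{n-1}b$ fixed points of $f^n$. Let $x'$ be one of them and put $x=f(x')\in T_{0,n}$. Then $v(x)=r_{n-1}$, and $v(x'-1)=(1+r_{n-1})/b$ has denominator $a^{n-1}b$. So $\bb{Q}_p(x)=\bb{Q}_p(x')$ is totally and tamely ramified of degree $a^{n-1}b$.

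Let $e$ be the ramification index of $K_p$, and let $z\in\bb{D}_0$ be a preimage of $x$. Then $z\in T_{1,n}$ and $v(z)=r_n$. Abhyankar's lemma and Proposition \ref{Tame} give
$$\Gamma(x)=e^{-1}\bb{Z}+(a^{n-1}b)^{-1}\bb{Z},\qquad\Gamma(z)=e^{-1}\bb{Z}+a^{-n}\bb{Z}.$$
For large $n$, the point $z$ is therefore $p$-sharp and has degree at least $a/b$ over $K(x)$. Taking $p=3$, we see that $(f(Z)-x)/(Z-x')$ is irreducible over $K(x)$. Proposition \ref{Periodic} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Galois}}
It remains to handle the finitely many small periods.

\begin{proposition}\label{SmallPeriod}
For each $n$ there is an $m_0$ such that every Galois orbit in $T_{m,n}$ with $m\geq m_0$ is stable.
\end{proposition}

\begin{proof}
Suppose not. By Corollary \ref{Stable} and K\"onig's lemma, there are non-stable orbits $F_m\subset T_{m,n}$ for all $m\geq1$ with $f(F_{m+1})=F_m$. Their sizes $D_m$ are non-decreasing, and tend to infinity by Northcott's theorem. For $p=3,5$, call $m$ \emph{$p$-good} if $F_m$ contains a $p$-sharp point and $D_m/D_{m-1}\geq a/b$. We claim that
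\begin{equation}\label{eq:good}
\#\{i\leq m:i\text{ is $p$-good}\}\geq(1-o(1))\frac{\log D_m}{\log2d}.
\end{equation}

First suppose that every $F_m$ meets the forward invariant disc $\{v>r_\infty\}$. We can then choose $z_m\in F_m$ in this disc with $f(z_{m+1})=z_m$. These points cannot all have valuation at least $1$, since contraction would give $z_1=z_*$. So from some $m_1$ on we have $v(z_m)<1$ and $v(z_m)=r_\infty+ca^{-m}$, where $c>0$ is rational. By Proposition \ref{Tame},
$$\Gamma(z_m)\subset\Gamma(z_{m_1})+r_\infty\bb{Z}+ca^{-m}\bb{Z}.$$
Hence $z_m$ is $p$-sharp for large $m$, and then $D_{m+1}/D_m\geq a$. All large $m$ are $p$-good, and \eqref{eq:good} follows from $D_m\ll d^m$.

Otherwise there is an $m_1$ such that, for $m\geq m_1$, all valuations of points of $F_m$ lie in $\{r_0,r_1,\ldots\}\cup\{r_\infty\}$. Let $J_m$ be the largest finite $J$ such that $r_J$ occurs in one of $F_{m_1},\ldots,F_m$, or $0$ if there is none. By Proposition \ref{Tame}, there is an integer $e_0$ with
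$$\Gamma(z)\subset e_0^{-1}\bb{Z}+a^{-J_m}\bb{Z}+(a^{J_{m-1}}b)^{-1}\bb{Z}\qquad(z\in F_m,\ m>m_1).$$
Suppose $J_m>J_{m-1}$, and take $z\in F_m$ of valuation $r_{J_m}$. Then
$$\Gamma(z)\subset e_0^{-1}\bb{Z}+a^{-J_m}\bb{Z},\qquad\Gamma(f(z))\subset e_0^{-1}\bb{Z}+(a^{J_m-1}b)^{-1}\bb{Z},$$
so $m$ is $p$-good as soon as $J_m$ is large. Since $J_m\leq J_{m-1}+1$, the left side of \eqref{eq:good} is at least $J_m-O(1)$.

For $j=J_m+1$, the orbit $F_m$ has $N_{0^j}=N_{0^{j+1}}$, while the corresponding main terms differ by $D_m(a/d)^jb/d$. Proposition \ref{Energy} gives $D_m(a/d^2)^j\ll j+\log2D_m$. As $d^2/a\leq2d$, this proves \eqref{eq:good}.

If $m$ is $5$-good, then $D_{m+1}/D_m\geq d/2$ by Proposition \ref{Tame}, and this ratio is $d/2$ or $d$. If $m+1$ were also $3$-good, the ratio would be $d$. Then $F_{m+1}=f^{-1}(F_m)$ would contain a $5$-sharp point as well as a $3$-sharp one, and would be stable. So this never happens, and \eqref{eq:good} gives
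$$\log d+\log D_m\geq\log D_{m+1}\geq(1-o(1))\frac{\log(d/2)+\log(d-1)}{\log2d}\log D_m.$$
The fraction is greater than $1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Galois}]
Let $\mu$ be the M\"obius function and put
$$\nu(n)=|T_{0,n}|=\sum_{k\mid n}\mu(n/k)d^k\geq d^n/2.$$
By Propositions \ref{Periodic} and \ref{LargePeriod} and Corollary \ref{Stable}, there is an $n_0$ such that each $T_{m,n}$ with $n\geq n_0$ is an orbit. Its size is $(d-1)d^{m-1}\nu(n)$ when $m\geq1$. For $n<n_0$, the degree bound follows from Proposition \ref{SmallPeriod} and Corollary \ref{Stable}.
\end{proof}

\section{$S$-Integral Preperiodic Points}

Let $\beta\in K$ be non-preperiodic and put $y_j=f^j(\beta)$. The Weil height satisfies $h(y_j)=d^j\hat h_f(\beta)+O(1)$, with $\hat h_f(\beta)>0$. Enlarge $S$ so that $\beta$ and $1/30$ lie in the ring $O_S$ of $S$-integers. Finite preperiodic points are then integral over $O_S$. Such a point is $S$-integral relative to $\beta$ exactly when its minimal polynomial over $K$ takes an $S$-unit value at $\beta$.

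For $m\geq1$ put
$$A_{m,k}=\frac{y_{m+k}-y_m}{y_{m+k-1}-y_{m-1}},$$
and put $A_{0,k}=y_k-y_0$. For $n\geq n_0$, the previous section shows that the value at $\beta$ of the minimal polynomial of $T_{m,n}$ is, up to a power of $30$,
\begin{equation}\label{eq:u}
u_{m,n}=\prod_{k\mid n}A_{m,k}^{\mu(n/k)}.
\end{equation}
For $m\geq1$ we may also write
\begin{equation}\label{eq:u2}
u_{m,n}=\prod_{x\in T_{0,n}}\frac{y_m-x}{y_{m-1}-x}=\prod_{x\in T_{0,n}}\frac{f(y_{m-1})-f(x)}{y_{m-1}-x}.
\end{equation}

\subsection{Proof of Theorem \ref{AllFields}}

\begin{proposition}\label{Roth}
Let $G\in O_S[Z]$ have unit leading coefficient and at least two distinct roots. If $z\in O_S$ and $G(z)=u\eta$ with $u\in O_S^\times$ and $\eta\neq0$, then $h(z)\leq2h(\eta)+O(1)$.
\end{proposition}

\begin{proof}
Extend $K$ so that $G$ splits, and let $\xi_1\neq\xi_2$ be roots. Use absolute values weighted as in the definition of $h$. Roth's theorem \cite[Chapter 6]{BG06} for the points $\xi_1,\xi_2,\infty$ gives
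$$\sum_{\mathfrak p\in S}\Bigl(\log^+|z|_{\mathfrak p}+\sum_{i=1}^2\log^+|z-\xi_i|_{\mathfrak p}^{-1}\Bigr)\leq\tfrac52h(z)+O(1).$$
The terms $\log^+|z|_{\mathfrak p}$ sum to $h(z)$, and $h(z-\xi_i)=h(z)+O(1)$. As all roots of $G$ are $S$-integers,
$$\tfrac12h(z)-O(1)\leq\sum_{\mathfrak p\notin S}\log|(z-\xi_1)(z-\xi_2)|_{\mathfrak p}^{-1}\leq\sum_{\mathfrak p\notin S}\log|\eta|_{\mathfrak p}^{-1}\leq h(\eta).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{AllFields}]
First fix $n$. Take $m_0$ as in Proposition \ref{SmallPeriod}, large enough that all orbits in $T_{m_0,n}$ have at least two points. For $m\geq m_0$, the minimal polynomial of a point of $T_{m,n}$ is an $S$-unit times $P\circ f^{m-m_0}$, where $P$ is the minimal polynomial of a point of $T_{m_0,n}$. If $P(y_{m-m_0})$ is an $S$-unit, Proposition \ref{Roth} bounds $h(y_{m-m_0})$, and hence bounds $m$.

Now fix $m$. Then $A_{m,n}=G(y_{m+n-1})$, where $G=(f(Z)-y_m)/(Z-y_{m-1})$ if $m\geq1$ and $G=f(Z)-\beta$ if $m=0$. If $G$ had only one root, $f$ would have at most two finite critical points. But $g'$ has three distinct roots modulo $5$, so $G$ has at least two roots. If $u_{m,n}$ is an $S$-unit, \eqref{eq:u} gives $A_{m,n}=u_{m,n}\eta$ with $h(\eta)\ll\sum_{k\leq n/2}d^k$. Proposition \ref{Roth} gives $d^n\ll d^{n/2}$, so $n$ is bounded.
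\end{proof}

\subsection{Local coordinates at $2$}
We work in $\bb{C}_2$, first near the attracting fixed point $z_*$. Write $f(z_*+z)=z_*+\Lambda z+\sum_{i\geq2}\alpha_iz^i$.

\begin{proposition}\label{Koenigs}
We have $v(\Lambda)=s+2$. In a suitable affine coordinate centered at $z_*$, there is a series $\psi\in T+T^2\bb{Z}_2[[T]]$ with $f(\psi(T))=\psi(\Lambda T)$. If
$$L(T,T')=\log\frac{\psi(T)-\psi(T')}{T-T'}=\sum_{i,j\geq0}c_{ij}T^iT'^j,$$
then $v(c_{ij})\geq-v(j)$ for $j\geq1$, and $v(c_{i1})\leq s$ for $i<q$.
\end{proposition}

\begin{proof}
By \eqref{eq:cong}, $v(z_*)=v(f(0))\geq s+3$ and $v(f'(0))=s+2$. Using $f'\in2\bb{Z}_2[z]$ and \eqref{eq:cong} again, we get $v(\Lambda)=s+2$, $v(\alpha_2)=1$, $v(\alpha_3)\geq1$, and $v(\alpha_i)\geq-1$ for all $i$. In the coordinate $Z=\alpha_2(z-z_*)/\Lambda$, the map $f$ thus becomes $\Lambda f_0(Z)$, where $f_0\equiv Z+Z^2\pmod{2^{s+1}}$.

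The Koenigs series $\kappa=\lim\Lambda^{-j}f^j$ lies in $Z+Z^2\bb{Z}_2[[Z]]$. It satisfies $\kappa=\Lambda^{-1}\kappa(\Lambda f_0)\equiv f_0\pmod\Lambda$. Its inverse $\psi$ therefore satisfies $\psi+\psi^2\equiv T\pmod{2^{s+1}}$. The series $\partial L/\partial T'$ has integral coefficients, which gives the first bound. Finally,
$$\sum_ic_{i1}T^i=\frac1T-\frac1{\psi(T)}\equiv-\sum_{i\geq0}\frac1{i+1}\binom{2i}i(-T)^i\pmod{2^{s+1}}.$$
The valuation of $\binom{2i}i$ is the binary digit sum of $i$, which is at most $s$ for $i<q$.
\end{proof}

Next we work near infinity. Choose $\gamma$ with $\gamma^{d-1}=1/30$. The B\"ottcher coordinate
$$\phi(z)=\gamma z\prod_{j\geq1}\bigl(30f^j(z)/f^{j-1}(z)^d\bigr)^{1/d^j}=\gamma z+O(1)$$
lies in $\ovl{\bb{Q}}((1/z))$. It converges and is injective for large $|z|$, and $\phi\circ f=\phi^d$. We will use the following theorem.

\begin{theorem}[Medvedev--Scanlon, Theorem 6.24 of \cite{MS14}]\label{MS}
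Let $P$ be a polynomial of degree at least $2$ over $\ovl{\bb{Q}}$, not conjugate to a power map or to plus or minus a Chebyshev polynomial. An irreducible curve in $\bb{A}^2$ that is invariant under $(P,P)$ and dominates both factors has the form $Y=H(X)$ or $X=H(Y)$ for a polynomial $H$.
\end{theorem}

\begin{proposition}\label{Mahler}
Let $y,y'\in\bb{C}_2$ be algebraic numbers of sufficiently large absolute value. If $\phi(y')=\omega\phi(y)$ for a root of unity $\omega$ of order prime to $d$, then $\omega=1$.
\end{proposition}

\begin{proof}
Choose $r\geq1$ with $\omega^{d^r}=\omega$. The series $H=\phi^{-1}(\omega\phi)=\omega z+O(1)$ has algebraic coefficients and commutes with $f^r$, and $H(f^{rj}(y))=f^{rj}(y')$. By counting coefficients, for each $N$ there is a nonzero $B\in\ovl{\bb{Q}}[X,Y]$ of degree at most $N$ in each variable with $B(z,H(z))=O(z^{-N^2})$.

Put $B_j=B(f^{rj}(y),f^{rj}(y'))$. Then $\log|B_j|\leq-c_1N^2d^{rj}+O_N(1)$. The coefficients of $B$ can be taken in $\bb{Q}(\gamma,\omega)$. So if $B_j\neq0$, Liouville's inequality gives $\log|B_j|\geq-c_2Nd^{rj}-O_N(1)$. Here $c_1,c_2>0$ do not depend on $N$ or $j$. Fixing $N>c_2/c_1$, we get $B_j=0$ for all large $j$, and hence $B(z,H(z))=0$ identically.

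The Zariski closure of the graph of $H$ is thus an irreducible curve invariant under $(f^r,f^r)$. By Theorem \ref{MS}, $H$ is affine. As $H$ commutes with $f^r$, it preserves $\cK$, whose reduction is exactly $\{0,1\}$. So its slope $\omega$ reduces to $1$. Since $\omega$ has odd order, $\omega=1$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
From now on $[K:\bb{Q}]\leq d/4$. We first control the finite places.

\begin{proposition}\label{Unit}
Let $\mathfrak p$ be a finite place of $K$ at which the orbit of $\beta$ is bounded. Then $|u_{m,n}|_{\mathfrak p}=1$ whenever $m$ and $n$ are both sufficiently large.
\end{proposition}

\begin{proof}
Suppose $\mathfrak p$ lies above $p\in\{2,3,5\}$. Positive valuations in $K_{\mathfrak p}$ are at least $4/d$, and $4/d>r_\infty$. If every $y_j$ were in $\bb{D}_1$, then $v(y_j-1)=1/q_1$, which forces $q_1=1$. But then $f$ expands distances on $\bb{D}_1$ by $p$, so $y_1=y_0$, which is impossible. Thus some $y_j$ lies in $\bb{D}_0$ and has valuation greater than $r_\infty$. Hence $v(y_j)\geq1$ for large $j$. Points of period $n\geq2$ have valuation at most $r_\infty$, so each factor in the first product of \eqref{eq:u2} is a unit.

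Suppose $\mathfrak p\nmid30$. Then $f$ has good reduction, and the reduction of $y_j$ eventually runs through a cycle of some length $r$. The reduced map is injective on its periodic points. So for large $m$, a factor of the second product in \eqref{eq:u2} is a unit whenever $x\not\equiv y_{m-1}$. If $f'$ does not vanish on the reduced cycle, the factors with $x\equiv y_{m-1}$ are units too. If it does vanish there, $f^r$ strictly decreases distances in each residue disc of the cycle. Each such disc then contains at most one periodic point, and its period is $r$. So for $n>r$ no factor has $x\equiv y_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $\infty$ is fixed, $\beta\in K$. Suppose the theorem fails. By Theorems \ref{AllFields} and \ref{Galois}, there is a sequence of pairs $(m,n)$, with both entries tending to infinity, such that $u=u_{m,n}$ is an $S$-unit. Fix a large integer $j_0$, depending only on $f$ and $\beta$, and put $M=m-1-j_0$. Let $n_1=n/\prod_{\ell\mid n}\ell$, where $\ell$ runs over primes. This is the least $k\mid n$ with $\mu(n/k)\neq0$.

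\emph{Step 1: the norm of $u$.}
There are finitely many finite places where the orbit of $\beta$ is unbounded. At each of them, for $j_0$ large,
$$|A_{m,k}|=|y_{m+k}/y_{m+k-1}|=|y_{j_0+1}/y_{j_0}|^{d^{M+k}}.$$
At every other finite place $u$ is a unit, by Proposition \ref{Unit} for places in $S$ and by assumption for the rest. Hence there is a fixed positive rational number $\alpha$ with
\begin{equation}\label{eq:norm}
N_{K/\bb{Q}}(u)=\pm\alpha^{d^M\nu(n)}.
\end{equation}
We will apply Iwasawa's $2$-adic logarithm to \eqref{eq:norm}. For each embedding $\sigma:K\to\bb{C}_2$, the orbit $\sigma(y_j)$ either escapes or, by the proof of Proposition \ref{Unit}, converges to $z_*$. We call $\sigma$ escaping or attracted accordingly.

\emph{Step 2: attracted embeddings.}
In the coordinate of Proposition \ref{Koenigs}, write $\sigma(y_{j_0})=\psi(\kappa_\sigma)$ with $|\kappa_\sigma|<1$. We have $\kappa_\sigma\neq0$ since $\beta$ is not preperiodic. With $T=\kappa_\sigma\Lambda^M$,
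$$\log\sigma(A_{m,k})=\log\Lambda+L(\Lambda T,\Lambda^{k+1}T)-L(T,\Lambda^kT).$$
Terms independent of $k$ disappear from \eqref{eq:u}, because $\sum_{k\mid n}\mu(n/k)=0$. Let $P_l=\sum_\sigma\kappa_\sigma^l$ and $U=\sum_\sigma\log\sigma(u)$, both sums being over attracted embeddings. Then
$$U=\sum_{i\geq0,\ j\geq1}c_{ij}P_{i+j}(\Lambda^{i+j}-1)\Lambda^{M(i+j)}\sum_{k\mid n}\mu(n/k)\Lambda^{kj}.$$
The term $(i,j)$ has valuation
$$v(c_{ij})+v(P_{i+j})+(s+2)\bigl(M(i+j)+n_1j\bigr).$$

Suppose there is an attracted embedding. By Newton's identities, the least $l\geq1$ with $P_l\neq0$ satisfies $l\leq[K:\bb{Q}]<q$. So $v(c_{l-1,1})\leq s$. We claim that the term $(l-1,1)$ has strictly smallest valuation. Terms with $i+j<l$ vanish. Terms with $i+j=l$ and $j\geq2$ have larger valuation, since $(s+2)(j-1)-v(j)>s$. Terms with $i+j>l$ have valuation at least $(s+2)(M(l+1)+n_1)$, which is larger once $M$ is large. Therefore
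\begin{equation}\label{eq:U}
v(U)=(s+2)(Ml+n_1)+O(1).
\end{equation}
If there is no attracted embedding, then $U=0$.

\emph{Step 3: escaping embeddings.}
Put $t_\sigma=1/\phi(\sigma(y_{j_0}))$ and $T=t_\sigma^{d^M}$. Then $\sigma(y_{m-1+k})=\gamma^{-1}T^{-d^k}(1+O(T^{d^k}))$ for $k\geq0$. From
$$A_{m,k}=\frac{y_{m+k}}{y_{m+k-1}}\cdot\frac{1-y_m/y_{m+k}}{1-y_{m-1}/y_{m+k-1}}$$
we obtain, uniformly in $k\geq1$,
$$\log\sigma(A_{m,k})=-(d-1)d^k\log T+T^{d^k-1}(1+O(T)).$$
With $E=d^M(d^{n_1}-1)$, this gives
\begin{equation}\label{eq:escape}
\begin{aligned}
\log\sigma(u)&=-(d-1)d^M\nu(n)\log t_\sigma+\delta_\sigma,\\
\delta_\sigma&=\mu(n/n_1)\,t_\sigma^E\bigl(1+O(t_\sigma^{d^M})\bigr).
\end{aligned}
\end{equation}
In particular $v(\delta_\sigma)\gg d^{M+n_1}$.

\emph{Step 4: comparison of valuations.}
By \eqref{eq:norm} and \eqref{eq:escape}, there is a constant $\lambda\in\bb{C}_2$, independent of $m$ and $n$, such that
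$$d^M\nu(n)\lambda=U+\sum_{\sigma\text{ escaping}}\delta_\sigma.$$
If $\lambda\neq0$, the left side has valuation $s(M+n_1)+O(1)$. The right side has valuation at least $(s+2)(M+n_1)-O(1)$. So $\lambda=0$ and the right side vanishes. If some embedding were attracted, \eqref{eq:U} would make $v(U)$ finite and smaller than every $v(\delta_\sigma)$, which is impossible. Thus all embeddings escape and $\sum_\sigma\delta_\sigma=0$.

\emph{Step 5: the remaining sum does not vanish.}
Let $\Sigma$ be the set of $\sigma$ for which $|t_\sigma|$ is maximal, and fix $\sigma_0\in\Sigma$. By \eqref{eq:escape} and $\sum\delta_\sigma=0$,
\begin{equation}\label{eq:small}
v\Bigl(\sum_{\sigma\in\Sigma}(t_\sigma/t_{\sigma_0})^E\Bigr)\gg d^M.
\end{equation}
The ratios $t_\sigma/t_{\sigma_0}$ are units in a finite extension of $\bb{Q}_2$, and increasing $j_0$ by one raises them to the power $d$. We may therefore assume $j_0$ was chosen so that $t_\sigma/t_{\sigma_0}=\omega_\sigma\exp(\theta_\sigma)$, where $v(\theta_\sigma)\geq2$ and $\omega_\sigma$ is a root of unity of order prime to $d$. By Proposition \ref{Mahler}, $\theta_\sigma=\theta_{\sigma'}$ implies $\omega_\sigma=\omega_{\sigma'}$.

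Pass to a subsequence on which each $\zeta_\sigma=\omega_\sigma^E$ is constant. The sum in \eqref{eq:small} is then the value at $E$ of the analytic function
$$\Xi(X)=\sum_{\sigma\in\Sigma}\zeta_\sigma\exp(\theta_\sigma X)$$
on $\bb{Z}_2$. Terms with equal exponents have equal coefficients, so $\Xi$ is not identically zero. It therefore vanishes to finite order at $0$. Since $v(E)=sM\to\infty$, we get $v(\Xi(E))=O(M)$. This contradicts \eqref{eq:small}.
\end{proof}

\begin{thebibliography}{FRL06}

\bibitem[Bak06]{Bak06} M.~Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. 13 (2006).

\bibitem[BIR08]{BIR08} M.~Baker, S.~Ih and R.~Rumely, \emph{A finiteness property of torsion points}, Algebra Number Theory 2 (2008).

\bibitem[BB93]{BB93} P.-G.~Becker and W.~Bergweiler, \emph{Transcendency of local conjugacies in complex dynamics and transcendency of their values}, Manuscripta Math. 81 (1993).

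\bibitem[Ben07]{Ben07} R.~Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. 608 (2007).

\bibitem[BG06]{BG06} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[Del84]{Del84} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[DH24]{DH24} V.~Dimitrov and P.~Habegger, \emph{Galois orbits of torsion points near atoral sets}, Algebra Number Theory 18 (2024).

\bibitem[FRL06]{FRL06} C.~Favre and J.~Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006).

\bibitem[IT10]{IT10} S.~Ih and T.~Tucker, \emph{A finiteness property for preperiodic points of Chebyshev polynomials}, Int. J. Number Theory 6 (2010).

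\bibitem[JL17]{JL17} R.~Jones and A.~Levy, \emph{Eventually stable rational functions}, Int. J. Number Theory 13 (2017).

\bibitem[JLS26]{JLS26} R.~de Jong, N.~Looper and F.~Shokrieh, \emph{Integral torsion points on abelian varieties over function fields}, arXiv:2601.19757.

\bibitem[MS14]{MS14} A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. 179 (2014).

\bibitem[Ngu23]{Ngu23} K.~Nguyen, \emph{Transcendence of polynomial canonical heights}, Math. Ann. 387 (2023).

\bibitem[PR24]{PR24} R.~Padhy and S.~S.~Rout, \emph{Uniform bounds on $S$-integral preperiodic points for Chebyshev polynomials}, arXiv:2410.00937.

\bibitem[Pet08]{Pet08} C.~Petsche, \emph{$S$-integral preperiodic points for dynamical systems over number fields}, Bull. Lond. Math. Soc. 40 (2008).

\bibitem[Sil93]{Sil93} J.~Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. 71 (1993).

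\bibitem[ST12]{ST12} L.~Szpiro and T.~Tucker, \emph{Equidistribution and generalized Mahler measures}, in Number Theory, Analysis and Geometry, Springer, 2012.

\bibitem[Yap23]{Yap23} J.~W.~Yap, \emph{Uniform bounds on $S$-integral torsion points for $\bb{G}_m$ and elliptic curves}, arXiv:2302.01562.

\bibitem[You22]{You22} M.~Young, \emph{Effective bounds on $S$-integral preperiodic points for polynomials}, arXiv:2206.14252.

\end{thebibliography}

\end{document}
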